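\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\GM}{\operatorname{GM}}
\newcommand{\RLM}{\operatorname{RLM}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\States}{\mathsf{States}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\title{The Flow Lower Bound for Krohn--Rhodes Complexity\\ Is Not Sharp at Any Level}
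\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krohn--Rhodes complexity counts the groups needed to build a finite semigroup by wreath products. In 2012 Henckell, Rhodes and Steinberg used flows to give an effective lower bound for it. Margolis, Rhodes and Schilling have announced that this bound is exact for complexity~1, and their algorithms for complexity rest on that statement. We prove that the statement is false, by exhibiting a group mapping semigroup of complexity~2 that satisfies their criterion for complexity~1. The error is in fact unbounded: there are semigroups of arbitrarily large complexity all of whose group mapping quotients pass the flow test. The proof uses nondeterministic graphs that the test cannot tell from aperiodic automata, together with a guessing game played with subspaces.
\end{abstract}

% ----------------------------------------------------------------
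\section{Introduction}
% ----------------------------------------------------------------

We prove that the flow lower bound for Krohn--Rhodes complexity is not sharp at any level, and that it can miss the complexity by an arbitrarily large amount. In particular, we disprove the criterion for complexity~1 stated in \cite[Theorem 5.1]{MRS1}. Apart from free semigroups, all semigroups are finite, and maps act on the right. Our general reference is \cite[Chapter 4]{qtheory}.

By the Krohn--Rhodes Theorem \cite{KR65}, a semigroup $S$ divides an iterated wreath product whose factors are groups or aperiodic semigroups. Its \emph{complexity} $Sc$ is the smallest number of group factors for which this is possible \cite{KR68}. The question whether $Sc$ is computable goes back to the 1960s.

The question reduces to group mapping ($\GM$) semigroups. Such a semigroup $S$ has a smaller quotient $\RLM(S)$, and $Sc$ is either $\RLM(S)c$ or $\RLM(S)c+1$. Henckell, Rhodes and Steinberg \cite{HRS} attach to $S$ a computable set $\States$ of partitions. If one of these partitions is not a cross-section, then $Sc>1$. Margolis, Rhodes and Schilling assert the converse:
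\begin{equation}\label{claim}
\text{if $\RLM(S)c\leqslant 1$ and all members of $\States$ are cross-sections, then $Sc=1$.}
\end{equation}
This is the form in which the decidability of complexity~1 is obtained in \cite{MRS1}. That result is in turn the base of the induction in \cite{MRS2}, where decidability is announced for all complexities.

We say that $S$ \emph{passes the flow test} if the calculus of \cite{HRS} produces only cross-sections, whatever generating set is used. Definition~\ref{def.test} makes this precise. We now state the main theorem.

\begin{Theorem}\label{main}
{\bf Unbounded Failure of the Flow Lower Bound.}
For every $n\geqslant 1$ there is a semigroup $S_n$ with $S_nc>n$ such that every $\GM$ quotient of $S_n$ passes the flow test.
\end{Theorem}

If \eqref{claim} were true, induction on the cardinality would give $S_nc\leqslant 1$. Thus the decision procedure derived from \eqref{claim} answers ``at most 1'' on semigroups of arbitrarily large complexity.

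\begin{Corollary}\label{levels}
For every $n\geqslant 1$ there is a $\GM$ semigroup $S$ that passes the flow test and satisfies
\[
\RLM(S)c=n,\qquad Sc=n+1 .
\]
For $n=1$ there is an explicit example whose distinguished ideal has maximal subgroup $\{\pm1\}$ and $100$ nonzero $\mathcal L$-classes. In particular, \eqref{claim} is false.
\end{Corollary}

The same examples defeat the tests of \cite{HRS} for higher complexity; see Remark~\ref{higher}. The validity of the bound of \cite{HRS} as a lower bound is not affected. We also do not settle whether complexity, or complexity~1, is decidable. What we show is that the criterion underlying the announced proofs is incorrect.

Sections~\ref{sec.bounds} and~\ref{sec.tools} collect the background. Section~\ref{sec.outline} outlines the argument, and Sections~\ref{sec.loop} and~\ref{sec.construction} carry it out.

% ----------------------------------------------------------------
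\section{Upper and Lower Bounds to Complexity}\label{sec.bounds}
% ----------------------------------------------------------------

\subsection{Upper Bounds}

A semigroup $S$ is \emph{group mapping} if it has a regular $0$-minimal ideal with nontrivial maximal subgroup $G$, and acts faithfully by partial maps on the nonzero $\mathcal R$-classes and on the nonzero $\mathcal L$-classes of that ideal. We fix one such $\mathcal R$-class and identify it with $G\times B$, where $B$ indexes the nonzero $\mathcal L$-classes. The action of $S$ on $G\times B$ is transitive and commutes with left multiplication by $G$. The induced semigroup of partial maps on $B$ is $\RLM(S)$.

We use the following classical results. See \cite[Chapter 4]{qtheory}, or the summary in \cite[Sections 2--4]{MRS1}.

\begin{Theorem}\label{classical}
\mbox{}
\begin{enumerate}
\item (Fundamental Lemma of Complexity.) A surjective morphism that is injective on subgroups preserves complexity.
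\item A semigroup of partial injections has complexity at most $1$.
\item If $S$ is $\GM$, then $|\RLM(S)|<|S|$ and $Sc\leqslant \RLM(S)c+1$.
\item A semigroup of positive complexity has a $\GM$ quotient of the same complexity.
\end{enumerate}
\end{Theorem}

\subsection{Lower Bounds}

The lower bound of Rhodes and Tilson \cite{RT} is defined by chains of type I and type II subsemigroups. Rhodes \cite{Kernel} showed that it is not sharp, and Rhodes and Steinberg \cite{falls} showed that it can equal $1$ when the complexity is arbitrarily large. The flow bound of \cite{HRS} was designed to deal with examples of this kind. It is based on the Presentation Lemma \cite{AHNR}. Theorem~\ref{main} does for the flow bound what \cite{falls} did for the bound of \cite{RT}.

% ----------------------------------------------------------------
\section{Tools Used for the Proof}\label{sec.tools}
% ----------------------------------------------------------------

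\subsection{The Set-Partition Lattice and Flows}

Let a finite alphabet $X$ act by partial maps on a finite set $P$. Assume that a group $G$ acts freely on the left of $P$ and commutes with $X$. The $G$-orbits are called \emph{fibers}. The main example is $P=G\times B$.

The lattice $\SP(P)$ consists of the pairs $(Y,\Pi)$ with $Y\subseteq P$ and $\Pi$ a partition of $Y$. We have $(Y,\Pi)\leqslant(Y',\Pi')$ when each block of $\Pi$ lies in a block of $\Pi'$. The bottom element is denoted by $\square$. A pair is a \emph{cross-section} if no block contains two points of the same fiber. Everything below a cross-section is a cross-section.

For $x\in X$, the \emph{free flow} $f_x$ is the binary relation on $\SP(P)$ consisting of the pairs $((Y,\Pi),(Y',\Pi'))$ such that $Yx\subseteq Y'$ and
\begin{equation}\label{compat}
y\mathrel{\Pi}y'\iff yx\mathrel{\Pi'}y'x
\qquad\text{for all $y,y'\in Y$ with $yx$ and $y'x$ defined.}
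\end{equation}
The same definition gives $f_v$ for a word $v$, and $f_uf_v\subseteq f_{uv}$.

An \emph{$X$-graph} is a finite directed graph $Z$ whose edges $z\xrightarrow{x}z'$ carry letters of $X$. It need not be deterministic. A walk acts on $P$ through the word that it reads. By an \emph{automaton} we always mean a complete deterministic one, and its complexity is that of its transition semigroup.

\begin{Definition}
A labeling $z\mapsto z\lambda=(Y_z,\Pi_z)\in\SP(P)$ of an $X$-graph is \emph{compatible} with the edge $z\xrightarrow{x}z'$ if $(z\lambda,z'\lambda)\in f_x$. It is a \emph{flow} if it is compatible with all edges, all labels are cross-sections, and each point of $P$ lies in some $Y_z$. We write $y\sim_z y'$ for $y\mathrel{\Pi_z}y'$.
\end{Definition}

\subsection{The Flow Monoid and the Flow Test}

Let $f$ be a binary relation on a finite set, and let $f^\omega$ be its idempotent power. The \emph{back flow} $\overleftarrow f$ is the identity relation on the domain of $f$. The \emph{loop} of $f$ is
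\[
f^{\omega+*}=\{(l,l')\in f^\omega\mid (l',l')\in f\}.
\]

We recall the definitions of \cite{HRS}, in the form given in \cite[Sections 4.6--4.8]{MRS1}. Let $S$ be $\GM$, fix a generating set, and put $L=\SP(G\times B)$. The \emph{flow monoid} $M_0(L)$ is the smallest set of relations on $L$ that contains the identity and the free flows of the generators, and is closed under product, back flow and loop.

Each $f\in M_0(L)$ is the set of closed elements of a closure operator on $L\times L$. The \emph{forward flow} $l\overrightarrow f$ is the second coordinate of the closure of $(l,\square)$. Consequently
\begin{equation}\label{forward}
l\leqslant l_1\ \text{ and }\ (l_1,l_2)\in f\quad\Longrightarrow\quad l\overrightarrow f\leqslant l_2 .
\end{equation}
A point of $G\times B$ is identified with the element of $L$ whose underlying set is that point. The set $\States$ is obtained from the points by repeatedly applying forward flows along members of $VM_0(L)V$, where $V\in M_0(L)$ is the product of all back flows. It costs nothing to allow all of $M_0(L)$.

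\begin{Definition}\label{def.test}
A $\GM$ semigroup \emph{passes the flow test} if, for every generating set, each element of $L$ obtained from a point by a sequence of forward flows along members of $M_0(L)$ is a cross-section.
\end{Definition}

If $S$ passes the flow test, then all members of $\States$ are cross-sections.

\begin{Remark}\label{higher}
The tests of \cite{HRS} for higher complexity use monoids $M_n(L)$ in which the loop is applied only to certain elements. As explained in \cite[Section 4.7]{MRS1}, the monoids used in \cite{MRS2} restrict it further. Any monoid obtained in this way is contained in $M_0(L)$. Its forward flows therefore produce only cross-sections when $S$ passes the flow test.
\end{Remark}

\subsection{Markings and the Tilson Congruence}

A \emph{marking} of an $X$-graph assigns to each edge an element of some finite group. The mark of a walk is the product of the marks of its edges. A \emph{null loop} at $z$ is a closed walk at $z$, possibly empty, with mark $1$.

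The \emph{pair graph} has vertex set $Z\times P$. It has an edge $(z,y)\to(z',yx)$ whenever $z\xrightarrow{x}z'$ is an edge and $yx$ is defined. A strongly connected component is \emph{terminal} if no edge leaves it. The next lemma is a form of Tilson's argument \cite{Redux}.

\begin{Lemma}\label{tilson}
Let $Z$ be a marked $X$-graph and let $\cC$ be a terminal component of its pair graph. Put $Y_z=\{y\mid (z,y)\in\cC\}$. For $y,y'\in Y_z$, let $y\sim_z y'$ if $yt=y'$ for some null loop $t$ at $z$. Then each $\sim_z$ is an equivalence relation, and the resulting labeling is compatible with all edges.
\end{Lemma}

\begin{proof}
Every walk $u$ in $\cC$ has a return walk whose mark is inverse to that of $u$. Indeed, take any return walk $v$ and use $v(uv)^{n-1}$, where $n$ is the order of the mark of $uv$. Hence $\sim_z$ is symmetric. It is clearly reflexive and transitive.

Let $z\xrightarrow{x}z'$ be an edge, also denoted by $x$. Since $\cC$ is terminal, $Y_zx\subseteq Y_{z'}$. Let $y,y'\in Y_z$ with $yx,y'x$ defined. Choose walks $u$ from $(z',yx)$ to $(z,y)$ and $u'$ from $(z',y'x)$ to $(z,y')$, both with mark inverse to that of $x$. If a null loop $t$ sends $y$ to $y'$, then the null loop $utx$ sends $yx$ to $y'x$. If a null loop $t'$ sends $yx$ to $y'x$, then the null loop $xt'u'$ sends $y$ to $y'$.
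\end{proof}

\begin{Lemma}\label{blocks}
Suppose that a labeling is compatible with all edges in a set $\mathcal E$. Then there is a marking such that $yt\sim_z y$ whenever $t$ is a null loop at $z$ made of edges of $\mathcal E$, $y\in Y_z$, and $yt$ is defined.
\end{Lemma}

\begin{proof}
Number the blocks of each $\Pi_z$ by distinct elements of $\{1,\dots,|P|\}$. By \eqref{compat}, an edge of $\mathcal E$ induces a partial injection on these numbers. Mark it by a permutation extending that injection, and mark the other edges by $1$.
\end{proof}

% ----------------------------------------------------------------
\section{Outline of the Proof}\label{sec.outline}
% ----------------------------------------------------------------

A relation in $M_0(L)$ may be traversed with knowledge of the letters still to come. An automaton has no such knowledge. We exploit this difference in three steps.

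\begin{enumerate}
\item We define \emph{loop-total} graphs. They are nondeterministic, but a flow on one of them is enough to pass the flow test.
\item We build an action in which the partitions of a flow are described by a subspace $K$ of a small vector space over $\mathbb F_2$. A vector $\vm$ must initially lie outside $K$. The flow may lose track of a certain register only when $\vm\in K$. To bring $\vm$ into $K$, it must keep a second vector $\vc$ in $K$ throughout a round of arbitrary length. At each step of the round it guesses two consecutive letters, and $\vc$ is lost if both guesses are wrong.
\item Against a finite automaton, one round can make all states guess wrongly twice in a row. The automaton must therefore keep track of the register. A loop, on the other hand, can force one guess to be wrong but not two consecutive ones, so a flow exists on a loop-total graph.
\end{enumerate}

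The construction takes one action as input and returns another, so it can be iterated. Defeating the finitely many states one after another is a device familiar from population control \cite{population} and explorable automata \cite{explorable}. We use no results from those papers.

% ----------------------------------------------------------------
\section{Loop-Total Graphs}\label{sec.loop}
% ----------------------------------------------------------------

Let $Z$ be an $X$-graph, and let $\rho_x$ be the relation on its vertices given by the $x$-edges. Let $N(Z)$ be the smallest set of relations that contains the identity and all $\rho_x$ and is closed under product and loop. A relation is \emph{total} if its domain is the whole vertex set.

\begin{Definition}
The graph $Z$ is \emph{loop-total} if every relation in $N(Z)$ is total.
\end{Definition}

An aperiodic automaton is loop-total. The flow test cannot distinguish the two notions.

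\begin{Lemma}\label{pass}
Let $S$ be $\GM$, and let $X$ act on $G\times B$ through a surjective morphism $X^+\to S$. If some loop-total $X$-graph $Z$ carries a flow $\lambda$, then $S$ passes the flow test.
\end{Lemma}

\begin{proof}
Fix any generating set of $S$. For $\rho\in N(Z)$ write $\rho\lambda=\{(z\lambda,z'\lambda)\mid(z,z')\in\rho\}$. We claim that every $f\in M_0(L)$ contains $\rho\lambda$ for some $\rho\in N(Z)$.

This is clear for the identity. If a generator is the image of $x_1\cdots x_r$, take $\rho=\rho_{x_1}\cdots\rho_{x_r}$. The claim passes to products. Suppose that $f\supseteq\rho\lambda$. Since $\rho$ is total, every label lies in the domain of $f$, so the identity relation on $Z$ serves for $\overleftarrow f$. Choosing $n$ with $f^n=f^\omega$ and $\rho^n=\rho^\omega$, we see that $\rho^{\omega+*}$ serves for $f^{\omega+*}$. This proves the claim.

Every point lies below a label. Let $l\leqslant z\lambda$ and $f\supseteq\rho\lambda$, and choose $z'$ with $(z,z')\in\rho$. Then $l\overrightarrow f\leqslant z'\lambda$ by \eqref{forward}. Hence all elements in Definition~\ref{def.test} lie below labels, and are cross-sections.
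\end{proof}

A vertex $z_0$ is a \emph{common target} of $\rho$ if $(z,z_0)\in\rho$ for all $z$. In a product of $X$-graphs, an $x$-edge is a tuple of $x$-edges.

\begin{Lemma}\label{closure}
\mbox{}
\begin{enumerate}
\item A finite product of loop-total graphs is loop-total.
\item A loop-total graph remains so after adding letters that act on its vertices as the identity or as constant maps.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), products and loops of relations are computed coordinatewise. For (2), a product of two total relations has a common target if one of the factors has one. Also, a common target of $\rho$ is a common target of $\rho^{\omega+*}$. Hence $N(Z)$, together with all relations having a common target, is a set of total relations closed under product and loop.
\end{proof}

To treat all $\GM$ quotients at once, we need slightly more than a flow.

\begin{Definition}
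A \emph{certificate} for the action of $X$ on $P$ is a marked loop-total $X$-graph with a flow, such that the following holds. If $t$ is a null loop at $z$, $y\in Y_z$, and $yt^n=y$ for some $n\geqslant1$, then $yt=y$.
\end{Definition}

\begin{Proposition}\label{quotients}
Let $S$ be the semigroup of partial maps on $P$ generated by $X$. If the action has a certificate, then every $\GM$ quotient of $S$ passes the flow test.
\end{Proposition}

\begin{proof}
Let $Z$ be the graph of the certificate. Give the loop-total graph $\widehat Z=Z^P$ the product marking. Choose a vertex $\widehat z_0=(z_y)_{y\in P}$ with $y\in Y_{z_y}$ for each $y$.

Let $v$ be a walk starting at $\widehat z_0$, and let $t$ be a null loop at its end. For $y\in P$, the points $yvt^n$, as long as they are defined, lie in the label of the $y$-th coordinate of that end vertex. By the definition of a certificate, they are eventually undefined or eventually constant. Therefore
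\begin{equation}\label{stable}
vt^n=vt^{n+1}\ \text{ in $S$ for all large $n$.}
\end{equation}

Now let $\overline S$ be a $\GM$ quotient of $S$, acting on $R=\overline G\times\overline B$. Fix $r_0\in R$. In the pair graph on $\widehat Z\times R$, choose a terminal component that is reachable from $(\widehat z_0,r_0)$, and apply Lemma~\ref{tilson}. Every point of $R$ occurs in a label, because $\overline S$ is transitive and every word can be read from every vertex.

Suppose that a null loop $t$ at $\widehat z$ sends $(g,b)\in Y_{\widehat z}$ to $(h,b)$. Then $(g,b)t^n=(g(g^{-1}h)^n,b)$ for all $n$. We have $(g,b)=r_0v$ for some walk $v$ from $\widehat z_0$ to $\widehat z$, so \eqref{stable} gives $g=h$. Thus the labeling is a flow, and Lemma~\ref{pass} applies.
\end{proof}

% ----------------------------------------------------------------
\section{The Construction}\label{sec.construction}
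% ----------------------------------------------------------------

\subsection{The setup for the proof}

A \emph{system} $(P,X,o)$ is an action as in Section~\ref{sec.tools}, with $G=\{\pm1\}$ and a base point $o\in P$.

\begin{Definition}
A system is \emph{$k$-hard} if for every $X$-automaton $Q$ of complexity at most $k$ there are words $u_+,u_-$ that have the same action on $Q$ and satisfy $ou_+=o$ and $ou_-=-o$.
\end{Definition}

The semigroup generated by a $k$-hard system has complexity greater than $k$. To see this, consider the automaton obtained by adjoining a sink to $P$.

\begin{Example}\label{base}
Let $P=\{o,-o\}$, and let $X$ consist of one letter $x$ that changes the sign. This system is $0$-hard: take $u_+=x^{2n}$ and $u_-=x^{2n+1}$ with $n$ large. It has a certificate with one vertex, labeled by the discrete partition of $P$, and one edge, marked by $-1\in\{\pm1\}$.
\end{Example}

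Let $(P,X,o)$ be any system. We define a new system $(P',X',o')$. Take three disjoint vector spaces over $\mathbb F_2$, with the indicated bases:
\[
W_0=\langle\vm\rangle,\qquad W_1=\langle\vm,\vc,\vg\rangle,\qquad W_2=\langle\vm,\vc,\vs,\vh\rangle .
\]
The points of $P'$ are the tuples
\[
(\varepsilon,p,r,w),\qquad \varepsilon\in\{\pm1\},\quad p,r\in P,\quad w\in W_i,\quad i\in\{0,1,2\},
\]
where we require $r=o$ if $i=0$. We call $p$ the \emph{control}, $r$ the \emph{register} and $i$ the \emph{phase}. The group $\{\pm1\}$ acts on $\varepsilon$ only. The base point is $o'=(1,o,o,0)$ in phase $0$.

The alphabet $X'$ has four kinds of letters. Coordinates that are not mentioned are left unchanged.

\medskip\noindent
{\bf Control letters.} Each $x\in X$ replaces $p$ by $px$, when this is defined.

\medskip\noindent
{\bf Conditional letters.} There is a letter $[\tau]$ for each of the following permutations $\tau$:
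\begin{itemize}
\item a translation of $W_i$, in phase $i$, for $i=0,1,2$;
\item the linear map $\theta$ that fixes $\vm,\vc,\vs$ and sends $\vh$ to $\vh+\vc$, in phase $2$;
\item the map $\sigma$ that fixes $(\varepsilon,0)$ and sends $(\varepsilon,\vm)$ to $(-\varepsilon,\vm)$, in phase $0$.
\end{itemize}
The letter $[\tau]$ is defined on the points of its phase with $p=\pm o$. It does nothing if $p=o$, and applies $\tau$ if $p=-o$.

\medskip\noindent
{\bf Moves.} These act on $w$ by the following partial linear injections, where $j\in\{0,1\}$ and $x\in X$.
\[
\begin{array}{c|c|c|l}
\text{move}&\text{phases}&\text{domain}&\text{action}\\ \hline
\iota&0\to1&W_0&\vm\mapsto\vm\\
a_j&1\to2&W_1&\vm\mapsto\vm,\quad \vc\mapsto\vc,\quad \vg+j\vm\mapsto\vs\\
b_j&2\to1&\langle\vm,\vh+j\vs\rangle&\vm\mapsto\vm,\quad \vh+j\vs\mapsto\vc\\
e_x&1\to1&\langle\vc\rangle&\vc\mapsto\vm
\end{array}
\]
In addition, $e_x$ replaces $r$ by $rx$, and is undefined when $rx$ is. For a move $\varphi$, we write $\dom\varphi$ and $\im\varphi$ for the domain and image of its linear map.

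\medskip\noindent
{\bf Resets.} For $y,y'\in P'$, the letter $\delta_{y,y'}$ sends $\pm y$ to $\pm y'$ and is undefined elsewhere. For $j\in\{0,1\}$, the letter $\mu_j$ sends the phase $1$ points
\[
(\varepsilon,o,o,j\vm)\quad\text{and}\quad(\varepsilon,o,-o,0)
\]
to $\varepsilon o'$, and is undefined elsewhere.

\medskip
All these letters commute with the action of $\{\pm1\}$. The next four subsections prove the following theorem.

\begin{Theorem}\label{step}
If $(P,X,o)$ is $k$-hard, then $(P',X',o')$ is $(k+1)$-hard. If $(P,X,o)$ has a certificate, then so does $(P',X',o')$.
\end{Theorem}

\subsection{Hardness of the new system}

In this subsection $(P,X,o)$ is $k$-hard.

\begin{Proposition}\label{noflow}
No $X'$-automaton of complexity at most $k$ carries a flow for $P'$.
\end{Proposition}

\begin{proof}
Suppose that $Q$ is such an automaton and carries a flow. The control letters make $Q$ an $X$-automaton of complexity at most $k$. Let $u_+,u_-$ be words in these letters given by $k$-hardness. For each conditional letter put
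\[
t_\tau=u_+[\tau]u_+,\qquad t'_\tau=u_-[\tau]u_- .
\]
These two words have the same action on $Q$. On the points with control $o$ in the phase of $\tau$, the first acts as the identity and the second acts as $\tau$.

\smallskip\noindent
\emph{Step 1: subspaces.} Let $F_i(r)=\{(1,o,r,w)\mid w\in W_i\}$, which we identify with $W_i$. Call $(q,r)\in Q\times P$ \emph{$i$-full} if $F_i(r)\subseteq Y_q$. Let $\beta_i$ be the product of the words $t_\tau$ as $\tau$ runs through the translations by the basis vectors of $W_i$. Then $\beta_i$ acts as the identity on $F_i(r)$. Replacing any of its factors $t_\tau$ by $t'_\tau$ does not change its action on $Q$. Hence $(q\beta_i,r)$ is $i$-full whenever $Y_q$ meets $F_i(r)$.

Let $(q,r)$ be $i$-full, and let $\tau$ be a translation of $W_i$, or $\tau=\theta$ if $i=2$. Applying \eqref{compat} to $t'_\tau$ and then to $t_\tau$ gives
\[
w\sim_q w'\iff w\tau\sim_{qt_\tau}w'\tau\iff w\tau\sim_q w'\tau .
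\]
So $\sim_q$ partitions $W_i$ into the cosets of a subspace $K_i(q,r)$, and $K_2(q,r)$ is $\theta$-invariant.

Let $\varphi$ be a move from phase $i$ to phase $i'$, and put $q'=q\varphi\beta_{i'}$. Put $r'=r$, except that for $\varphi=e_x$ we put $r'=rx$ and assume that it is defined. Since $0\in\dom\varphi$, the pair $(q',r')$ is $i'$-full. By \eqref{compat},
\begin{equation}\label{transport}
w\in K_i(q,r)\iff w\varphi\in K_{i'}(q',r')\qquad\text{for all } w\in\dom\varphi .
\end{equation}
Call $(q,r)$ \emph{open} if it is $1$-full and $\vm\notin K_1(q,r)$.

\smallskip\noindent
\emph{Step 2: there is an open pair $(q_1,o)$.} The point $o'$ lies in some label, so some $(q,o)$ is $0$-full. Suppose that $\vm\in K_0(q,o)$. At the state $qt_\sigma=qt'_\sigma$, the point $(1,o,o,0)$ is then equivalent to both $(1,o,o,\vm)$ and $(-1,o,o,\vm)$. This is impossible in a cross-section. Hence $\vm\notin K_0(q,o)$, and $q_1=q\iota\beta_1$ works by \eqref{transport}.

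\smallskip\noindent
\emph{Step 3: one word removes $\vc$ from every open pair.} A \emph{double step} is a word $d=a_j\beta_2b_{j'}\beta_1$. Let $(q,r)$ be open. Write $K$, $K'$, $K''$ for the subspaces at $q$, $qa_j\beta_2$ and $qd$, all with register $r$. By \eqref{transport}, the pair $(qd,r)$ is open, and
\[
\vc\in K\iff\vc\in K',\qquad \vg+j\vm\in K\iff\vs\in K',\qquad \vh+j'\vs\in K'\iff\vc\in K'' .
\]
Since $\vm\notin K$, we can choose $j$ with $\vg+j\vm\notin K$. Then $\vs\notin K'$, so we can choose $j'$ with $\vh+j'\vs\notin K'$. For this double step, $\vc\notin K''$.

Moreover, if $\vc\notin K$, then $\vc\notin K''$ for \emph{every} double step. Indeed, $\vc\notin K'$, and so $\theta$-invariance gives $\vh+j'\vs\notin K'$.

We now go through the finitely many open pairs. For each in turn, we append a double step that removes $\vc$ from its image under the word built so far. The result is a word $\kappa$ such that, for every open $(q,r)$, the pair $(q\kappa,r)$ is open and $\vc\notin K_1(q\kappa,r)$. By \eqref{transport},
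\begin{equation}\label{open}
(q,r)\text{ open and $rx$ defined}\quad\Longrightarrow\quad(q\kappa e_x\beta_1,\,rx)\text{ open.}
\end{equation}

\smallskip\noindent
\emph{Step 4: the contradiction.} Let $x\in X$ now act on $Q$ as the word $\kappa e_x\beta_1$. This is again an $X$-automaton of complexity at most $k$. By $k$-hardness there are words $v_+,v_-$ that lead from $q_1$ to the same state $q$ and satisfy $ov_\pm=\pm o$. By \eqref{open}, both $(q,o)$ and $(q,-o)$ are open. Applying \eqref{compat} to $\mu_0$ and $\mu_1$ gives
\[
(1,o,o,0)\sim_q(1,o,-o,0)\sim_q(1,o,o,\vm).
\]
Thus $\vm\in K_1(q,o)$, although $(q,o)$ is open.
\end{proof}

\begin{Corollary}\label{hard}
The system $(P',X',o')$ is $(k+1)$-hard.
\end{Corollary}

\begin{proof}
Let $T$ be the transition semigroup of an $X'$-automaton, with $Tc\leqslant k+1$. Then $T$ divides a wreath product
\[
(Q_2,A)\wr(H,H)\wr(Q_1,T_1)
\]
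of semigroups of total maps, where $A$ is aperiodic, $H$ is a group and $T_1c\leqslant k$. Lift each letter to this wreath product. Words that act equally on its states have the same image in $T$.

Let $N$ be the number of those states, and run the wreath product from all of them simultaneously. The $Q_1$-coordinates give an automaton $Q=Q_1^N$ of complexity at most $k$, with a start state $q_0$. The increments of the $H$-coordinates give a marking of $Q$ by $H^N$.

Let $v$ be a word, $t$ a null loop at $q_0v$, and $\xi$ a state of the wreath product. Then $t$ fixes the last two coordinates of $\xi v$. Its powers therefore act on the first coordinate as the powers of one element of $A$. Hence $vt^n=vt^{n+1}$ in $T$ for all large $n$.

Apply Lemma~\ref{tilson} to a terminal component of the pair graph on $Q\times P'$ that is reachable from $(q_0,o')$. Because of the letters $\delta_{y,y'}$, every point occurs in a label. By Proposition~\ref{noflow}, some label is not a cross-section. So there are a word $v$, a point $y=o'v$ and a null loop $t$ at $q_0v$ with $yt=-y$. For large $n$, the words
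\[
u_+=vt^{2n}\delta_{y,o'},\qquad u_-=vt^{2n+1}\delta_{y,o'}
\]
have the required properties.
\end{proof}

\subsection{A flow on a nondeterministic graph}

From now on $Z$ is the graph of a certificate for $(P,X,o)$, with labels $(Y_z,\Pi_z)$. We define an auxiliary graph $\cG$. It has a vertex $\bot$. Each of its other vertices $\nu$ has a phase $i$, a subspace $K_\nu\subseteq W_i$ and a set $R_\nu\subseteq P$, as follows.
\begin{itemize}
\item A \emph{low} vertex is a pair $(K,r)$, with $K$ a subspace of $W_i$ and $r\in P$. In phase $0$ we require $K=0$ and $r=o$. In phase $2$ we require $K$ to be $\theta$-invariant. We put $K_\nu=K$ and $R_\nu=\{r\}$.
\item A \emph{high} vertex is a pair $(i,z)$, with $i\in\{1,2\}$ and $z\in Z$. We put $K_\nu=W_i$ and $R_\nu=Y_z$.
\end{itemize}
A move $\varphi$ from phase $i$ to phase $i'$ has the following edges in $\cG$.
\begin{enumerate}
\item Every vertex not of phase $i$, including $\bot$, goes to $\bot$.
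\item A low vertex $(K,r)$ of phase $i$ goes to every low vertex $(K',r')$ of phase $i'$ such that
\begin{equation}\label{edge}
(K\cap\dom\varphi)\varphi=K'\cap\im\varphi .
\end{equation}
Here $r'=r$, except that $r'=rx$ for $\varphi=e_x$. If $rx$ is undefined, the $e_x$-edge goes to $\bot$ instead.
\item If $\varphi=e_x$, $\vc\in K$ and $rx$ is defined, then $(K,r)$ also goes to every high vertex $(1,z)$ with $rx\in Y_z$. There is at least one such vertex.
\item On high vertices, $a_j$ sends $(1,z)$ to $(2,z)$, and $b_j$ sends $(2,z)$ to $(1,z)$. The move $e_x$ sends $(1,z)$ to $(1,z')$ for every edge $z\xrightarrow{x}z'$ of $Z$.
\end{enumerate}
Note that \eqref{edge}, with $K=K_\nu$ and $K'=K_{\nu'}$, also holds for the edges $\nu\to\nu'$ in (3) and (4).

Let $Z'$ be the $X'$-graph on $Z\times\cG$ defined as follows. A control letter follows its edges in $Z$ and fixes the second coordinate. A move follows its edges in $\cG$ and fixes the first coordinate. A conditional letter fixes both. Finally, a reset with image $\{(\pm1,p,r,w)\}$ sends all vertices to one chosen vertex $(z,(0,r))$, where $p\in Y_z$ and the low vertex $(0,r)$ has the phase of $w$.

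Label $(z,\bot)$ by $\square$. If $\nu$ has phase $i$, label $(z,\nu)$ by the set $\{\pm1\}\times Y_z\times R_\nu\times W_i$ with the equivalence relation
\begin{equation}\label{label}
(\varepsilon,p,r,w)\sim(\varepsilon',p',r',w')\iff \varepsilon=\varepsilon',\quad p\sim_z p',\quad w-w'\in K_\nu .
\end{equation}

\begin{Lemma}\label{isflow}
This labeling is a flow on $Z'$. If $K_\nu$ is replaced by $0$ in \eqref{label}, the new labeling is compatible with all edges whose letters are not resets.
\end{Lemma}

\begin{proof}
The labels are cross-sections because \eqref{label} requires $\varepsilon=\varepsilon'$. The low vertices $(0,r)$ show that every point occurs. Along each edge, the image of the underlying set lies in the next underlying set by construction. It remains to check \eqref{compat}.

For control letters it follows from \eqref{compat} in $Z$. For a move it follows from \eqref{edge}, unless the edge ends at $\bot$, in which case no point has an image.

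Consider a conditional letter. Since $\Pi_z$ is a cross-section, two controls in $\{o,-o\}$ are equivalent only if they are equal. On points with equal controls the letter applies one permutation to $(\varepsilon,w)$. This permutation preserves the relation ``$\varepsilon=\varepsilon'$ and $w-w'\in K_\nu$'', because $K_\nu$ is $\theta$-invariant in phase $2$ and is $0$ in phase $0$.

These arguments also work with $0$ in place of $K_\nu$, since moves are injective on vectors. This proves the second statement.

A reset has two image points, and they are inequivalent. So we must show that two points of a label in the domain of the reset are equivalent exactly when they have the same image. This is clear if the label meets only one fiber of the domain. That covers the letters $\delta_{y,y'}$, and also $\mu_j$ at low vertices, where there is only one register. At a high vertex, two points in the domain of $\mu_j$ have control $o$. They are therefore equivalent exactly when their signs agree, as required.
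\end{proof}

\subsection{The graph is loop-total}

\begin{Proposition}\label{total}
The graph $Z'$ is loop-total.
\end{Proposition}

\begin{proof}
By Lemma~\ref{closure}, it suffices to show that $\cG$ is loop-total over the alphabet of moves. An \emph{expression} is built from moves by products and loops, and we identify it with its relation on $\cG$. Call it \emph{proper of type $(i,i')$} if it leads from phase $i$ to phase $i'$, consecutive factors have matching phases, and loops are applied only to expressions whose two phases agree.

A proper expression of type $(i,i')$ relates vertices of phase $i$ only to $\bot$ and to vertices of phase $i'$. It relates every other vertex to $\bot$ alone. Suppose that all proper expressions are total. Then $\bot$ is a common target of a product with mismatched phases, and of the loop of an expression with $i\neq i'$. It is then a common target of every improper expression. So we need only treat proper ones.

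Each move is total. Indeed, from a low vertex we may take
\[
K'=K\cdot\varphi:=(K\cap\dom\varphi)\varphi,
\]
which for $\varphi=a_j$ is fixed pointwise by $\theta$. It remains to show, by induction on expressions, that proper loops are total. No move ends in phase $0$, so $\iota$ does not occur in such a loop. Call an expression \emph{$e$-free} if it uses only the moves $a_j$ and $b_j$.

\smallskip\noindent
\emph{Step 1: high vertices.} On high vertices of its initial phase, a proper expression without $\iota$ acts on the coordinate $z$ by a member of $N(Z)$. This member is obtained by replacing $e_x$ by $\rho_x$, and $a_j,b_j$ by the identity. Since $Z$ is loop-total, the expression is total on these vertices.

\smallskip\noindent
\emph{Step 2: $e$-free expressions are total.} These expressions do not change the register, which we omit. We claim that a proper $e$-free expression contains the map $K\mapsto K\cdot v$ on low vertices, for some nonempty proper word $v$ of the same type.

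Only loops need an argument. If $v$ has type $(i,i)$, then $v^2$ has a factor $b_ja_{j'}b_{j''}$. Its first two letters take any subspace into $\langle\vm,\vc\rangle$, and the third takes it into $\langle\vm\rangle$. Subspaces of $\langle\vm\rangle$ are fixed by all $a_j$ and $b_j$. Hence $K\cdot v^2=K\cdot v^3$, and $v^2$ serves for the loop.

\smallskip\noindent
\emph{Step 3: $e$-free expressions can preserve $\vc$.} Consider the subspaces
\[
U_j=\langle\vc,\vg+j\vm\rangle\subseteq W_1,\qquad
D_j=\langle\vc,\vs+\vm,\vh+j\vs\rangle\subseteq W_2,\qquad
E=\langle\vc,\vs,\vh\rangle\subseteq W_2 .
\]
All of them contain $\vc$, so $D_j$ and $E$ are $\theta$-invariant. None contains $\vm$. By \eqref{edge}, for all $j,j'\in\{0,1\}$ there are edges
\[
U_j\xrightarrow{a_j}E,\qquad U_{1-j}\xrightarrow{a_j}D_{j'},\qquad E\xrightarrow{b_j}U_{j'},\qquad D_j\xrightarrow{b_j}U_{j'} .
\]
We claim that a proper $e$-free expression contains the following pairs, written as arrows.
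\begin{itemize}
\item Type $(1,1)$: $U_j\to U_{j'}$ for all $j,j'$.
\item Type $(1,2)$: $U_j\to E$ for some $j$. For each $j$, either $U_j\to E$, or both $U_j\to D_0$ and $U_j\to D_1$.
\item Type $(2,1)$: $E\to U_{j'}$ for all $j'$. For some $j$, also $D_j\to U_{j'}$ for all $j'$.
\item Type $(2,2)$: $E\to E$, and $D_j\to E$ for some $j$.
\end{itemize}
The edges above give the claim for single moves. Consider a product of two factors. If the middle phase is $1$, the first factor can end at whichever $U_j$ the second factor needs. If the middle phase is $2$, the first factor can end at $E$, or else at whichever $D_j$ the second factor needs. In both cases the second factor then reaches any prescribed $U_{j'}$ if its final phase is $1$, and reaches $E$ if its final phase is $2$. So the claim passes to products. It passes to loops because $U_0$ and $U_1$ are related to themselves in type $(1,1)$, and $E$ is related to itself in type $(2,2)$.

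\smallskip\noindent
\emph{Step 4: the other loops.} Say that an expression \emph{escapes} if it relates every vertex to $\bot$ or to a high vertex. The set consisting of $\bot$ and the high vertices is closed under moves. Hence a product of total expressions escapes as soon as one factor does.

Let $f$ be proper of type $(i,i)$ and contain some $e_x$. We prove that $f^{\omega+*}$ escapes. By induction, all subexpressions of $f$ are total, and the loops among them that are not $e$-free escape.

We first show that $f^2$ escapes. Write $f$ as a product of moves and loops. If one of these loops is not $e$-free, we are done. Otherwise $f^2$ has a factor $e_xf'e_{x'}$, where $f'$ is empty or is $e$-free of type $(1,1)$. Start this factor at a low vertex $(K,r)$ of phase $1$. If $rx$ is undefined or $\vc\in K$, then $e_x$ leads to $\bot$ or to a high vertex. If not, $e_x$ leads to $(U_0,rx)$, because $U_0\cap\langle\vm\rangle=0$. By Step 3, $f'$ relates this vertex to itself. Since $\vc\in U_0$, the move $e_{x'}$ then leads to $\bot$ or to a high vertex. So $f^2$ escapes.

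It follows that $f^\omega$ escapes. By Step 1, $f^{\omega+*}$ is total on $\bot$ and the high vertices. Hence $f^{\omega+*}=f^\omega f^{\omega+*}$ escapes, and in particular it is total.
\end{proof}

\subsection{The marking}

\begin{Lemma}\label{marking}
The graph $Z'$ with its flow has a marking that makes it a certificate.
\end{Lemma}

\begin{proof}
We take the product of four markings.
\begin{enumerate}
\item The marking given by Lemma~\ref{blocks} for the flow \eqref{label}.
\item The marking given by Lemma~\ref{blocks} for the second labeling in Lemma~\ref{isflow}, on the edges that are not resets.
\item The marking of $Z$ on the edges of control letters, with $1$ on all other edges.
\item The marking of $Z$ on the $e_x$-edges between high vertices, with $1$ on all other edges.
\end{enumerate}
Let $t$ be a null loop at $(z,\nu)$. Let $y=(\varepsilon,p,r,w)$ lie in its label, with $yt^n=y$ for some $n\geqslant1$.

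If $t$ contains a reset, then its image lies in one fiber, so $yt=\pm y$. The first marking gives $yt\sim y$, and hence $yt=y$.

Suppose that $t$ contains no reset. By the second marking, $y$ and $yt$ have the same $\varepsilon$ and the same $w$. By the third, the control letters of $t$ form a null loop of $Z$ at $z$. The point $p\in Y_z$ is periodic under this loop and is therefore fixed by it. If $\nu$ is low, its label has only one register, so $r$ is fixed. If $\nu$ is high, then $t$ stays among the high vertices. By the fourth marking, its moves $e_x$ form a null loop of $Z$, and $r$ is fixed for the same reason as $p$. Thus $yt=y$.
\end{proof}

Corollary~\ref{hard}, Lemma~\ref{isflow}, Proposition~\ref{total} and Lemma~\ref{marking} together prove Theorem~\ref{step}.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with Example~\ref{base} and apply the construction $n$ times. By Theorem~\ref{step}, the resulting system is $n$-hard and has a certificate. Let $S_n$ be the semigroup that it generates. Hardness gives $S_nc>n$. By Proposition~\ref{quotients}, every $\GM$ quotient of $S_n$ passes the flow test.
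\end{proof}

\begin{proof}[Proof of Corollary~\ref{levels}]
Let $S$ be a quotient of $S_n$ of least cardinality subject to $Sc>n$. By Theorem~\ref{classical}(4), $S$ is $\GM$, and so it passes the flow test. By minimality, $\RLM(S)c\leqslant n$. Theorem~\ref{classical}(3) now gives $\RLM(S)c=n$ and $Sc=n+1$.

For $n=1$ we show that $S_1$ itself is an example. Here $|P|=2$, so the set $B$ of fibers of $P'$ has $4+32+64=100$ elements. Let $I$ be the ideal of those elements of $S_1$ whose image lies in at most one fiber.

If $ys$ is defined, then $\delta_{y_1,y}\,s\,\delta_{ys,y_2}=\delta_{y_1,y_2}$. Also, each $s\in I$ equals $s\delta_{y,y}$ for some $y$. Hence $I$ is the unique $0$-minimal ideal, and it is regular. The $\mathcal R$-class of $\delta_{o',o'}$ is $\{\delta_{o',y}\mid y\in P'\}$. The action on this class is the given faithful action on $P'$, and the maximal subgroup is $\{\pm1\}$. The action on the $\mathcal L$-class of $\delta_{o',o'}$ is faithful too, because the products $s\delta_{y,o'}$ determine $s$. Thus $S_1$ is $\GM$.

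The letter of Example~\ref{base} is a permutation. Consequently, all letters of $X'$ other than resets act injectively on $B$. The resets lie in the image of $I$ in $\RLM(S_1)$, which is an aperiodic ideal. The Rees quotient by this ideal is a quotient of a semigroup of partial injections. Parts (1) and (2) of Theorem~\ref{classical} give $\RLM(S_1)c\leqslant1$. Since $S_1c>1$, part (3) gives $\RLM(S_1)c=1$ and $S_1c=2$. Finally, $S_1$ passes the flow test by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHNR}
B.~Austin, K.~Henckell, C.~Nehaniv, and J.~Rhodes.
Subsemigroups and complexity via the presentation lemma.
\emph{J. Pure Appl. Algebra}, 101, 1995.

\bibitem{population}
N.~Bertrand, M.~Dewaskar, B.~Genest, H.~Gimbert, and A.~A. Godbole.
Controlling a population.
\emph{Log. Methods Comput. Sci.}, 15(3), 2019.

\bibitem{explorable}
E.~Hazard and D.~Kuperberg.
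Explorable automata.
In \emph{Computer Science Logic (CSL 2023)}, LIPIcs, 2023.

\bibitem{HRS}
K.~Henckell, J.~Rhodes, and B.~Steinberg.
An effective lower bound for group complexity of finite semigroups and automata.
\emph{Trans. Amer. Math. Soc.}, 364, 2012. arXiv:0812.3499.

\bibitem{KR65}
K.~Krohn and J.~Rhodes.
Algebraic theory of machines. I. Prime decomposition theorem for finite semigroups and machines.
\emph{Trans. Amer. Math. Soc.}, 116, 1965.

\bibitem{KR68}
K.~Krohn and J.~Rhodes.
Complexity of finite semigroups.
\emph{Ann. of Math.}, 88, 1968.

\bibitem{MRS1}
S.~Margolis, J.~Rhodes, and A.~Schilling.
Decidability of Krohn--Rhodes complexity $c=1$ of finite semigroups and automata.
arXiv:2110.10373.

\bibitem{MRS2}
S.~Margolis, J.~Rhodes, and A.~Schilling.
Decidability of Krohn--Rhodes complexity for all finite semigroups and automata.
arXiv:2406.18477.

\bibitem{Kernel}
J.~Rhodes.
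Kernel systems---a global study of homomorphisms on finite semigroups.
\emph{J. Algebra}, 49, 1977.

\bibitem{falls}
J.~Rhodes and B.~Steinberg.
Complexity pseudovarieties are not local; type II subsemigroups can fall arbitrarily in complexity.
\emph{Internat. J. Algebra Comput.}, 16, 2006.

\bibitem{qtheory}
J.~Rhodes and B.~Steinberg.
\emph{The $q$-theory of Finite Semigroups}.
Springer, New York, 2009.

\bibitem{RT}
J.~Rhodes and B.~Tilson.
Improved lower bounds for the complexity of finite semigroups.
\emph{J. Pure Appl. Algebra}, 2, 1972.

\bibitem{Redux}
B.~Tilson.
Type II redux.
In \emph{Semigroups and Their Applications}. Reidel, Dordrecht, 1987.

\end{thebibliography}

\end{document}
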